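# Width of the Quantum Elliptic Vortex at Weak Quadratic Zeeman Shift

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the width, shape and energy of the elliptic vortex in a polar spin-1 condensate as the quadratic Zeeman shift tends to zero. For the lowest-energy vortex with $\Phi_{+1}=-\Phi_{-1}$, we prove from the Gross-Pitaevskii equations that the core splits into two half-quantum vortices whenever $0<c_2<c_0$. Their distance is asymptotically $(1-c_2/c_0)^{1/4}\sqrt{\xi_s\xi_q}$, where $\xi_s$ is the spin healing length and $\xi_q$ the Zeeman length. No form of the solution is assumed and no constant is fitted. The width is set by a compressional repulsion and by the Zeeman energy of a dipolar spin texture. The same law holds for vortex molecules in Rabi-coupled binary condensates.

---

A superfluid with internal degrees of freedom can fill a vortex core with a state different from the bulk, and the core may then lose its rotational symmetry. Spin-1 Bose-Einstein condensates (BECs) give direct access to this phenomenon. Half-quantum vortices (HQVs) and wall-vortex composites have been observed in $^{23}$Na [1], and simulations of trapped gases show a singly quantized vortex splitting into two HQVs [2].

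Takeuchi found numerically that, in the uniform polar phase, a small quadratic Zeeman shift $q$ produces an elongated core with two oppositely magnetized spin spots [3]. He named this state the elliptic vortex and later mapped its phase diagram [4]. Its width grows roughly as $q^{-1/4}$. Both papers describe the growth by balancing a logarithmic hydrodynamic potential against a soliton energy whose quadratic dependence on length is postulated.

Related results exist for binary BECs, where Rabi coupling binds two HQVs into a molecule [5]. Trial functions give a repulsive potential $\propto l^{-2}\ln l$ between HQVs at distance $l$ without the coupling [6]. They give an attractive potential $\propto l^2$, with a cutoff-dependent logarithm, for weak coupling at constant density [7]. The closest rigorous work is by Alama, Bronsard and Mironescu [8]. For $q=0$ they proved that the symmetric vortex does not minimize the energy, and they left open whether a minimizing pair of finite size exists.

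Here we settle that question and prove the width law, with its coefficient and an error bound. To our knowledge, the law has not previously been derived from the Gross-Pitaevskii (GP) equations. The proof confirms the exponent of Refs. [3,4], but gives a different coefficient, flow pattern and mechanism.

*Formulation.*—For a straight vortex without linear Zeeman shift, the energy density in the Cartesian representation is

$$
{\cal G}=\frac{\hbar^2}{2M}|\nabla\boldsymbol\Phi|^2+\frac{c_0}{2}n^2+\frac{c_2}{2}\boldsymbol s^2-\mu n+q\left(|\Phi_x|^2+|\Phi_y|^2\right),
$$

with $n=|\boldsymbol\Phi|^2$ and $\boldsymbol s=i\boldsymbol\Phi\times\boldsymbol\Phi^*$. The bulk density is $n_{\rm P}=\mu/c_0$. The relevant lengths are $\xi_n=\hbar/\sqrt{M\mu}$, $\xi_s=\hbar/\sqrt{Mc_2n_{\rm P}}$ and $\xi_q=\hbar/\sqrt{Mq}$. We use $\xi_n$, $\mu$ and $n_{\rm P}$ as units, and write

$$
\gamma=c_2/c_0,\qquad a=1+\gamma,\qquad b=1-\gamma,\qquad D=q^{-1/2}=\xi_q .
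$$

We work in the sector $\Phi_y=0$, that is, $\Phi_{+1}=-\Phi_{-1}$, which contains the solution of Ref. [3]. Since ${\cal G}$ is even in $\Phi_y$, stationary states in this sector solve the full spin-1 GP equations.

As in Ref. [8], we pass to circular components,

$$
u_1=\Phi_z+i\Phi_x,\quad u_2=\Phi_z-i\Phi_x,\qquad u_j=\rho_je^{i\theta_j},\quad w_j=\rho_j^2-1 .
$$

Then $n=(\rho_1^2+\rho_2^2)/2$ and $s_y=(\rho_2^2-\rho_1^2)/2$. The energy density above the bulk value is $e/4$, where

$$
\begin{aligned}
e&=|\nabla u_1|^2+|\nabla u_2|^2+V,\qquad V=W+q|u_1-u_2|^2,\\
W&=\tfrac12(w_1+w_2)^2+\tfrac\gamma2(w_1-w_2)^2=\tfrac a2(w_1^2+w_2^2)+b\,w_1w_2 .
\end{aligned}\tag{1}
$$

The GP equations are

$$
\Delta u_1=(aw_1+bw_2)u_1+q(u_1-u_2)\tag{2}
$$

and its counterpart with $1\leftrightarrow2$.

To define the vortex, we minimize $\frac14\int e$ in a disk of radius $R$ with $u_1=u_2=e^{i\varphi}$ on the boundary, and call the minimum $E_R(q)$. Section A1 shows that the minimizers, recentered on the core, converge along subsequences $R\to\infty$ to solutions on the plane. We call any such limit a *ground-state vortex*. Its energy and its $m=\pm1$ population per unit length are

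$$
E(q)=\lim_{R\to\infty}\left[E_R(q)-\pi\ln R\right],\qquad N_\perp=\tfrac14\int|u_1-u_2|^2 .
$$

*Vortex core structure.*—Our result is the following. Here and below, $C$, $c$ and the constants implied by $O$ and $\lesssim$ depend only on $\gamma$.

**Theorem.** *Let $0<\gamma<1$. Ground-state vortices exist for $0<q\le1$, and all of them have the following properties as $q\to0$.*

*(i) Each $u_j$ has a zero, and all its zeros lie within a bounded distance of a point $\boldsymbol X_j$. These are the spin spots: $s_y=n>0$ at the zeros of $u_1$, and $s_y=-n<0$ at those of $u_2$. The width $l=|\boldsymbol X_1-\boldsymbol X_2|$ obeys*

$$
\boxed{\;l=\Big(1-\frac{c_2}{c_0}\Big)^{1/4}\sqrt{\xi_s\xi_q}\;\Big[1+O\Big(\frac1{\ln(1/q)}\Big)\Big]\;}\tag{3}
$$

*(ii) Let $(r_j,\varphi_j)$ be polar coordinates about $\boldsymbol X_j$. After removal of a common constant phase, $u_j-e^{i\varphi_j}\to0$ uniformly on compact sets of $\boldsymbol r/l$ that avoid the spots.*

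*(iii) The limit $E(0^+)$ is finite, and*

$$
N_\perp=\frac{\pi}{16}\sqrt{\frac{b}{\gamma q}}\Big[\ln\frac1q+O(1)\Big],\qquad
E(q)-E(0^+)=\frac\pi8\sqrt{\frac{bq}{\gamma}}\Big[\ln\frac1q+O(1)\Big].\tag{4}
$$

The condition $\gamma<1$ is sharp, by an argument given in Ref. [8] for $q=0$. If $\gamma\ge1$, then
$e(u_1,u_2)\ge\frac12[e(u_1,u_1)+e(u_2,u_2)]+q|u_1-u_2|^2$.
Every minimizer therefore has $u_1=u_2$, that is, $\Phi_{\pm1}=0$.

The proof answers two questions.

- **Q1.** Why must the two HQVs separate without limit as $q\to0$?
- **Q2.** Which forces fix their distance?

It starts from the following bounds, established in Sec. A1 for $0<q\le1$:

$$
\rho_j+|\nabla u_j|\le C,\qquad \int V=2\pi,\qquad \int_{r_j>1}|\nabla(u_je^{-i\varphi_j})|^2\le C .\tag{5}
$$

*Core splitting.*—Call a solution on the plane *minimal* if no compactly supported change lowers its energy. Locally smooth limits of minimizers are minimal. If $l$ stayed bounded along a sequence $q\to0$, Eq. (5) would give a limit of the kind excluded by the next lemma. This answers Q1.

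**Lemma.** *For $q=0$ and $0<\gamma<1$, there is no bounded minimal solution with $\int W<\infty$ and $\int_{r>1}|\nabla(u_je^{-i\varphi})|^2<\infty$ for $j=1,2$.*

*Proof.* Suppose $u$ is such a solution. Put $M_j=\max(1,\rho_j)$ and factor $u=AB$ componentwise, with

$$
A=(u_1/M_1,\;M_2),\qquad B=(M_1,\;u_2/M_2).
$$

Each factor carries one HQV. With $w^\pm=\max(\pm w,0)$, Eq. (1) gives, almost everywhere,

$$
e(u)-e(A)-e(B)=\sum_jw_j^+|\nabla\theta_j|^2+b\,(w_1^+w_2^++w_1^-w_2^-)\equiv\Gamma\ge0 .\tag{6}
$$

Solutions of Eq. (2) are real analytic, and both components wind, so $\nabla\theta_j\neq0$ almost everywhere. If $\Gamma\equiv0$, it follows that $w_j\le0$ and $w_1w_2\equiv0$. By analyticity one $w_j$ then vanishes identically, although $u_j$ must have a zero. Hence $\int\Gamma>0$.

Now separate the factors by setting $u^L(\boldsymbol r)=A(\boldsymbol r)B(\boldsymbol r-\boldsymbol L)$. Expansion of the product gives

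$$
\left|e(u^L)-e(A)-e(B)(\boldsymbol r-\boldsymbol L)\right|\le C\,h(\boldsymbol r)\,h(\boldsymbol r-\boldsymbol L),
$$

where $h=\sum_j(|w_j|+|\nabla\rho_j|+|\nabla u_j|^2)$. The hypotheses and the boundedness of $\nabla u_j$ imply $h\in L^2$. The integral of the right side therefore tends to zero as $L\to\infty$.

The shift of $e(B)$ changes its integral over $r<R$ by $o(1)$ as $R\to\infty$, since $e(B)$ is at most $C/r^2$ plus an integrable function. For a large fixed $L$, the state $u^L$ thus saves a fixed positive energy in every sufficiently large disk.

Finally, join $u^L$ to $u$ across $R<r<2R$ by interpolating moduli and phases linearly. There the moduli differ from $1$ by $o(1)$ in $H^1$, and the phase gradients differ from $\nabla\varphi$ by $o(1)$ in $L^2$. The phase mismatch $\theta_2(\boldsymbol r-\boldsymbol L)-\theta_2(\boldsymbol r)$ has $L^2$ norm $O(L)$, so interpolation adds only $O(L/R)$ to the gradient in $L^2$. Both $u$ and the interpolated state therefore have $\int e=4\pi\ln2+o(1)$ in the annulus. The saving survives, which contradicts minimality. ∎

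The finite-gradient hypothesis holds for the solutions with finite potential energy and windings $(1,1)$ considered in Ref. [8] (see Sec. 3 there). The Lemma thus answers the existence question of that paper in the negative.

*Force balance.*—We turn to Q2. Section A2 shows that $1\ll l\ll D$, and that $\rho_j\ge c>0$ for $r_j\ge R_0/2$, with a fixed radius $R_0$. By Eq. (5), $u_j$ winds once around $\boldsymbol X_j$. This gives the statements about zeros in (i).

Choose $\boldsymbol X_{1,2}=(\pm l/2,0)$ and put $d=\min(r_1,r_2)$. The function $\chi_j=\theta_j-\varphi_j$ is single valued for $r_j\ge R_0$. We continue it smoothly into the core with bounded gradient, so that $\|\nabla\chi_j\|_2\le C$. Define $\boldsymbol G_j$ by

$$
{\rm Im}(u_j^*\nabla u_j)=k(r_j)\nabla\varphi_j+\nabla\chi_j+\boldsymbol G_j ,
$$

where $k$ is smooth, vanishes near $0$ and equals $1$ beyond $R_0$. Then $\boldsymbol G_j$ is bounded and equals $w_j\nabla\theta_j$ for $r_j\geq R_0$. With $S={\rm Im}(u_1u_2^*)$, Eq. (2) gives

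$$
\Delta\chi_1=qS-\nabla\cdot\boldsymbol G_1,\qquad \Delta\chi_2=-qS-\nabla\cdot\boldsymbol G_2 .\tag{7}
$$

For $d\ge R_0/2$ it also gives

$$
\frac{\Delta\rho_1}{\rho_1}=|\nabla\theta_1|^2+aw_1+bw_2+O(q|u_1-u_2|),\qquad\text{and }1\leftrightarrow2 .\tag{8}
$$

Let $\zeta$ be a smooth cutoff on the scale $D$, equal to $1$ for $r\le D/2$ and to $0$ for $r\ge D$. For $r\ge l$, let

$$
\sigma_0=\varphi_1-\varphi_2=\frac{l\sin\varphi}{r}+O(l^3/r^3).
$$

The small parameter is $\epsilon=1/l+l/D$. Section A3 proves three estimates:

$$
\int_{d\ge t}\left(|\nabla\theta_j|^4+|\nabla\rho_j|^2+w_j^2\right)\lesssim t^{-2}\qquad(R_0\le t\le D),\tag{9}
$$

$$
\|\nabla\chi_j\|_{L^2(r_j\ge l/8)}\lesssim\epsilon,\tag{10}
$$

$$
\theta_1-\theta_2=\zeta\sigma_0+f\quad(r\ge3l),\qquad \|f\|_*\equiv\left(\|\nabla f\|_2^2+q\|f\|_2^2\right)^{1/2}\lesssim\epsilon .\tag{11}
$$

Here $f$ is a uniformly bounded function on the plane. Hölder's inequality, Eq. (9) and $\|f\|_4^2\lesssim\|f\|_2\|\nabla f\|_2$ yield

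$$
\int_{t\le d\le2t}|w_j|\lesssim1,\qquad \int_{t\le d\le2t}|\boldsymbol G_j|\lesssim\frac1t,\qquad \int_{r<D}\frac{|f|}{r}\lesssim D\|f\|_* .\tag{12}
$$

The flux of $x$ momentum,

$$
\boldsymbol T=2\,{\rm Re}\sum_j\partial_xu_j^*\,\nabla u_j-e\,\hat{\boldsymbol x},
$$

is divergence free. Let $\eta$ be a smooth radial cutoff on the scale $l$, equal to $1$ for $r_1\le l/4$ and to $0$ for $r_1\ge l/2$. Then $\int\boldsymbol T\cdot\nabla\eta=0$, which says that the net force on the first spot vanishes.

By Eq. (9), the terms of $\boldsymbol T$ containing $\nabla\rho_j$, $w_j$ or $V$ contribute $O(l^{-3}+ql)=O(\epsilon^2/l)$. The remainder is $\sum_j(2\partial_x\theta_j\nabla\theta_j-|\nabla\theta_j|^2\hat{\boldsymbol x})$, into which we insert $\theta_j=\varphi_j+\chi_j$.

The terms quadratic in $\varphi_j$ contribute zero. For $j=1$ this follows from angular integration, and for $j=2$ the field is divergence free on the support of $\eta$. The terms quadratic in $\chi_j$ contribute $O(\epsilon^2/l)$ by Eq. (10). The cross terms are $2\boldsymbol B_j$, where

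$$
\boldsymbol B_j=\partial_x\varphi_j\nabla\chi_j+\partial_x\chi_j\nabla\varphi_j-(\nabla\varphi_j\cdot\nabla\chi_j)\hat{\boldsymbol x},\qquad \nabla\cdot\boldsymbol B_j=\partial_x\varphi_j\,\Delta\chi_j\quad(r_j>0).
$$

For $j=1$ we replace $\eta$ by $\eta-\zeta$, which vanishes near $\boldsymbol X_1$. The error is $O(\epsilon/D)=O(\epsilon^2/l)$. Integration by parts and Eq. (7) now give

$$
\sum_j\int\boldsymbol G_j\cdot\nabla\omega_j+q\int S\,(\omega_1-\omega_2)=O(\epsilon^2/l),\tag{13}
$$

with $\omega_1=(\zeta-\eta)\partial_x\varphi_1$ and $\omega_2=-\eta\,\partial_x\varphi_2$.

*Compressional repulsion.*—Consider the first term of Eq. (13). Since $|\nabla\omega_j|\lesssim d^{-2}$, the region $d\ge l/4$ contributes $O(l^{-3})$, by Eq. (12) summed over dyadic shells.

In the disk $r_1<l/4$ we have $\omega_1=0$, $\boldsymbol G_2=w_2(\nabla\varphi_2+\nabla\chi_2)$, and

$$
\nabla\varphi_2\cdot\nabla\omega_2=-\tfrac12\partial_x r_2^{-2}=l^{-3}+O(r_1/l^4).
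$$

The last correction contributes $O(l^{-3})$ by Eq. (12). The term with $\nabla\chi_2$ is $O(\|w_2\|_2\,\epsilon/l^2)$ by Eq. (10). This disk therefore gives $l^{-3}I_2+O(\epsilon^2/l)$, where $I_j=\int_{r_1<l/4}w_j$.

To find $I_2$, integrate Eq. (8) against a radial cutoff supported in $R_0<r_1<l/4$ and equal to $1$ on $2R_0<r_1<l/8$. The left sides are $O(1)$ after integration by parts. The integral of $|\nabla\theta_2|^2$ is $O(1)$. That of $|\nabla\theta_1|^2$ is $2\pi\ln l+O(1)$, because $\nabla\varphi_1\cdot\nabla\chi_1$ averages to zero on each circle. Removing the cutoff changes $I_j$ by $O(1)$. Hence

$$
aI_1+bI_2=-2\pi\ln l+O(1),\qquad bI_1+aI_2=O(1).
$$

Since $a^2-b^2=4\gamma$, we find $I_2=(\pi b/2\gamma)\ln l+O(1)$. The same calculation applies around $\boldsymbol X_2$, so

$$
\sum_j\int\boldsymbol G_j\cdot\nabla\omega_j=\frac{\pi b}{\gamma}\frac{\ln l}{l^3}+O(\epsilon^2/l).\tag{14}
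$$

Physically, each HQV collects an excess of the component that does not wind around it. This excess is pushed away from the fast flow around the other HQV.

*Zeeman attraction.*—In the second term of Eq. (13), the region $r<3l$ contributes $O(ql)$, because $|\omega_j|\lesssim1/l$. Outside this region,

$$
\omega_1-\omega_2=-\zeta\Big[\frac{\sin\varphi}{r}+O\Big(\frac l{r^2}\Big)\Big],\qquad |S-\zeta\sigma_0|\lesssim|f|+|\sigma_0|^3+(|w_1|+|w_2|)|\sigma_0| .
$$

By Eqs. (11) and (12), the error from $f$ is $O(\epsilon/D)$. The other errors are $O(ql)$. The leading term is $-ql\int_{r>3l}\zeta^2\sin^2\varphi/r^2$, and thus

$$
q\int S\,(\omega_1-\omega_2)=-\pi ql\ln\frac Dl+O(\epsilon^2/l).\tag{15}
$$

*Equilibrium width.*—Put $\lambda=\ln l$ and $\Lambda=\ln(D/l)$, both of which diverge. Equations (13)–(15) give

$$
ql^4=\frac b\gamma\,\frac{\lambda+O(1)}{\Lambda+O(1)} .\tag{16}
$$

Since $ql^4=e^{2(\lambda-\Lambda)}$, taking logarithms yields $2(\lambda-\Lambda)=\ln(\lambda/\Lambda)+O(1)$. The inequality $|\ln(\lambda/\Lambda)|\le|\lambda-\Lambda|/\min(\lambda,\Lambda)$ then forces $\lambda-\Lambda=O(1)$.

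Both logarithms therefore equal $\frac14\ln(1/q)+O(1)$, and they cancel in Eq. (16). This proves Eq. (3), and explains why a pure power law results from two forces that each contain a logarithm. Parts (ii) and (iii) are proved in Sec. A4.

*Discussion.*—The phenomenological width of Ref. [3] tends to $\sqrt{\pi/2}\,\sqrt{\xi_s\xi_q}$. Equation (3) replaces the coefficient $1.25$ by $(1-c_2/c_0)^{1/4}$, which is $0.996$ for $c_2/c_0=0.016$ and vanishes as $c_2\to c_0$.

The mechanism also differs. The hydrodynamic potential of that model makes the vortex energy fall like $-\frac\pi4\ln(1/q)$, whereas $E(q)$ has a finite limit. The reason is that the spin current cancels the logarithmic repulsion of the mass current: Eq. (1) contains no product $\nabla\theta_1\cdot\nabla\theta_2$. The surviving forces, Eqs. (14) and (15), agree with the trial-function potentials of Refs. [6] and [7], once the cutoff in the latter is set to $\xi_q$. By (ii), the phase of $\Phi_0$ approaches $(\varphi_1+\varphi_2)/2$ modulo $\pi$. The limiting streamlines are thus the Cassini ovals $r_1r_2={\rm const}$, in place of the confocal ellipses of the Joukowski flow.

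Equation (1) is also exactly the energy of a binary BEC with couplings $g=c_0+c_2$ and $g_{12}=c_0-c_2$ and Rabi energy $\hbar\Omega=q$. For $0<g_{12}<g$, the lowest-energy vortex molecule therefore satisfies

$$
l^4\simeq\frac{4\hbar^3g_{12}}{M^2n\,\Omega\,(g^2-g_{12}^2)}\qquad(\Omega\to0),
$$

where $n$ is the total bulk density. No sector restriction is needed in that system.

Two limitations remain. For spin 1, we have not proved that states with $\Phi_y\ne0$ cannot have lower energy; the evidence for this is numerical [3,4]. Also, the correction in Eq. (3) decays only logarithmically, and its coefficient is not computed. It may be appreciable at the values of $q$ simulated so far. Equations (3) and (4) can be tested by magnetization imaging and by counting the $m=\pm1$ atoms bound to a vortex, in a sample larger than $\xi_q$.

## Supplemental material

The virial identity, the covering of cores by disks and the quantization of potential energy used below are adapted from scalar Ginzburg-Landau theory [10]. Throughout, $0<\gamma<1$, so that $W\ge\gamma(w_1^2+w_2^2)$.

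### A1. Construction of the ground-state vortex

Let $u$ be a minimizer in a large disk for $0<q\le1$, continued by $e^{i\varphi}$ outside the disk.

*Pointwise and virial bounds.* Equation (2) gives

$$
\tfrac12\Delta(w_1+w_2)\ge2(w_1+w_2).
$$

The maximum principle implies $\rho_1^2+\rho_2^2\le2$, and elliptic estimates then give $|\nabla u_j|\le C$. Any solution in a disk of radius $t$ obeys the virial identity

$$
2\int_{r<t}V=t\oint_{r=t}\Big[\sum_j\left(|\partial_\tau u_j|^2-|\partial_ru_j|^2\right)+V\Big],\tag{A1}
$$

where $\partial_\tau$ is the tangential derivative. Taking $t=R$ yields $\int V\le2\pi$.

We also need a version on the plane. Suppose a bounded solution has $\int V<\infty$, and that $u_je^{-i\nu_j\varphi}$ has square-integrable gradient near infinity, for integers $\nu_j$. Choose radii $t\to\infty$ on which $t\oint(V+\sum_j|\nabla(u_je^{-i\nu_j\varphi})|^2)\to0$. Equation (A1) gives

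$$
\int V=\pi(\nu_1^2+\nu_2^2).\tag{A2}
$$

*Choice of the centers.* By the gradient bound, each point with $\rho_j\le1/2$ carries a fixed amount of $\int W$ in its unit neighborhood. This set is therefore covered by $N\le C$ disjoint disks of radii at most $C$. Their winding numbers sum to $1$.

Call a circle *good* if it misses these disks and encloses a positive winding number. We claim that the center $\boldsymbol X_j$ of some disk has the following property: all circles about it with $r_j>1$ are good, except for a set of radii with $\int dr/r\le C$.

The proof is by induction on $N$, for any family with positive total winding. Let $L$ be the diameter of the set of centers. If $L$ is below a suitable constant, any center works. Otherwise, divide the centers into two groups at distance at least $L/N$. One group has positive total winding, and we apply the induction hypothesis to it. Circles of radius below $L/N-C$ do not reach the other group, and those above $L+C$ enclose both groups. The remaining interval has bounded $\int dr/r$. This proves the claim.

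*Energy comparison.* Put $g_j=u_je^{-i\varphi_j}$. On a good circle,

$$
|\nabla u_j|^2=|\nabla g_j|^2+(1+w_j)\left[2\nabla(\theta_j-\varphi_j)\cdot\nabla\varphi_j+r_j^{-2}\right].
$$

The integral of $\nabla(\theta_j-\varphi_j)\cdot\nabla\varphi_j$ around the circle is nonnegative, because the winding number is at least $1$. The terms containing $w_j$ are bounded in magnitude by $\frac12|\nabla g_j|^2+Cw_j^2+r_j^{-4}$. On the other circles we use $|\nabla u_j|^2\ge\frac12|\nabla g_j|^2-2r_j^{-2}$. It follows that

$$
\int_{1<r_j<3R}|\nabla u_j|^2\ge2\pi\ln R+\frac12\int_{1<r_j<3R}|\nabla g_j|^2-C .
$$

The comparison state $u_1=u_2=\min(r,1)e^{i\varphi}$ shows that $\int_{r<5R}e\le4\pi\ln R+C$. Therefore

$$
\int_{1<r_j<3R}|\nabla g_j|^2\le C,\qquad |E_R(q)-\pi\ln R|\le C .\tag{A3}
$$

Continuation by $e^{i\varphi}$ shows that $E_R-\pi\ln R$ is nonincreasing in $R$. Thus $E(q)$ exists and is bounded uniformly in $q$.

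*Location of the centers.* Outside the disk, $|\nabla g_j|\ge1/r_j-1/R$. Put $t=\max(0,R-|\boldsymbol X_j|)$. At least a third of each circle with $2t+1<r_j<R/2$ lies outside the disk, so Eq. (A3) forces $t\ge cR$ for large $R$.

Next, if $l$ exceeds a constant, then

$$
\int|u_1-u_2|^2\ge c\,l^2 .\tag{A4}
$$

To see this, take $K$ consecutive dyadic annuli about $\boldsymbol X_1$, the largest with outer radius $l/4$. On one of them, $\int(|\nabla g_1|^2+|\nabla g_2|^2)\le C/K$. For a large fixed $K$, Poincaré's inequality makes each $g_j$ close in mean square to a constant there. These constants have modulus close to $1$, since $\int W\le2\pi$ and the area is large. On this annulus $\varphi_1$ makes a full turn, while $\varphi_2$ stays within $\arcsin(1/4)$ of a fixed value. The mean of $|u_1-u_2|^2$ is therefore bounded below, which proves Eq. (A4).

In particular, $l\le CD$. For fixed $q$ we may thus center the minimizers at the midpoint of $\boldsymbol X_1$ and $\boldsymbol X_2$, and extract a locally smooth limit as $R\to\infty$. The limit is minimal. Fatou's lemma, Eq. (A3) and Eq. (A2) give Eq. (5).

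### A2. Separation of the length scales

Let $q\to0$. By Eq. (5), any sequence of translates has a subsequence converging locally smoothly to a minimal solution with $q=0$ and $\int W<\infty$. The Lemma has already shown that $l\to\infty$.

Around points with $d\to\infty$, the limit has $\nu_1=\nu_2=0$, and Eq. (A2) gives $W\equiv0$. Hence

$$
\sup_{d\ge t}|w_j|\to0\qquad(t\to\infty,\ q\to0).\tag{A5}
$$

Fix $R_0\geq2$ so that $|w_j|\le\delta$ for $d\ge R_0/2$ and all small $q$. Here $\delta\le1/2$ is the absolute constant required in Eq. (A7) below.

Around $\boldsymbol X_1$, the limit has windings $(1,0)$. We use the following result of Ref. [9]: for $q=0$, a minimal solution with finite potential energy and windings $(1,0)$ has $|u_2|$ bounded away from zero. By compactness, $\rho_2\ge c$ on $r_1\le R_0$ for all small $q$. The same holds with $1\leftrightarrow2$. Thus $\rho_j\ge c$ wherever $r_j\ge R_0/2$.

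By Eq. (A2), the limits around $\boldsymbol X_1$ and $\boldsymbol X_2$ each have $\int W=\pi$. Together they exhaust $\int V=2\pi$, so

$$
q\int|u_1-u_2|^2\to0 .\tag{A6}
$$

Equation (A4) now gives $l/D\to0$.

### A3. Estimates of the densities and phases

*Proof of Eq. (9).* Cover $\{d\ge t\}$ by disks $Q$ of radius $t/4$, centered in that set, whose doubles have bounded overlap. On $2Q$ we have $\nabla\cdot[(1+w_j)\nabla\theta_j]=\pm qS$, with $|w_j|\le\delta$ and $|S|\le\sqrt2|u_1-u_2|$. For small $\delta$, the interior $L^4$ estimate for such equations [11] states that

$$
\|\nabla\theta_j\|_{L^4(\frac32Q)}\lesssim t^{-1/2}\left(\|\nabla\theta_j\|_{L^2(2Q)}+t\|qS\|_{L^2(2Q)}\right).\tag{A7}
$$

Since $qt^2\le1$, the fourth power of the left side is at most $Ct^{-2}m_Q^2$, where

$$
m_Q=\int_{2Q}\left(r_j^{-2}+|\nabla g_j|^2+V\right).
$$

The last two terms are summable over $Q$ by Eq. (5). The first is of order $t^2/r_j^2$ and is square summable. Thus $\sum_Qm_Q^2\le C$, which bounds the phase term in Eq. (9).

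Let $\vartheta$ be a cutoff equal to $1$ on $Q$ and supported in $\frac32Q$. Multiply Eq. (8) by $\vartheta^2w_j$, sum over $j$ and integrate by parts. Using $\nabla(w_j/\rho_j)=(1+\rho_j^{-2})\nabla\rho_j$ and Young's inequality, we obtain

$$
\int_Q\Big(\sum_j|\nabla\rho_j|^2+W\Big)\lesssim\int_{\frac32Q}\Big(\sum_j|\nabla\theta_j|^4+q^2|u_1-u_2|^2+t^{-2}W\Big).
$$

Summation over $Q$ completes the proof of Eq. (9). The first two bounds in Eq. (12) follow. Since $w_j$ is bounded, we also have

$$
\|\boldsymbol G_j\|_{L^2(d\ge t)}\lesssim1/t,\qquad \|\boldsymbol G_j\|_2+\|\boldsymbol G_j\|_{L^1(d\le2D)}\le C .\tag{A8}
$$

*Phases inside the Zeeman length.* Write $\chi_j=\chi_j'+\chi_j''$, with

$$
\chi_j'(\boldsymbol r)=-\frac1{2\pi}\int_{r'<D}\frac{(\boldsymbol r-\boldsymbol r')\cdot\boldsymbol G_j(\boldsymbol r')}{|\boldsymbol r-\boldsymbol r'|^2}\,d^2r' .
$$

The operator $\nabla\Delta^{-1}\nabla\cdot$ is bounded on $L^2$, and its kernel is $O(|\boldsymbol r-\boldsymbol r'|^{-2})$. Splitting $\boldsymbol G_j$ at $d=l/16$ and using Eq. (A8) gives $\|\nabla\chi_j'\|_{L^2(d\ge l/8)}\lesssim1/l$.

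In $r<D$ we have $\Delta\chi_j''=\pm qS=O(D^{-2})$ and $\|\nabla\chi_j''\|_2\le C$. Interior estimates give

$$
|\nabla\chi_j''|\lesssim1/D\qquad(r\le D/2).\tag{A9}
$$

Consequently,

$$
\|\nabla\chi_j\|_{L^2(d\ge l/8,\;r\le4l)}\lesssim\epsilon .\tag{A10}
$$

The term $qS$ cancels from the equation for $\chi_1+\chi_2$, whose gradient is therefore $-\nabla\Delta^{-1}\nabla\cdot(\boldsymbol G_1+\boldsymbol G_2)$. The same splitting gives

$$
\|\nabla(\chi_1+\chi_2)\|_{L^2(d\ge l/8)}\lesssim1/l .\tag{A11}
$$

For a pointwise bound on $\chi_j'$, split its integral at $|\boldsymbol r-\boldsymbol r'|=d(\boldsymbol r)/2$. The far part is $O(1/d)$ by Eq. (A8). By Hölder's inequality and Eq. (9), the near part is at most $C\sup|w_j|$, with the supremum over the near region. Equation (A5) then shows that, for each fixed $\kappa>0$,

$$
\chi_j'\to0\quad\text{uniformly on }\{d\ge\kappa l,\ r\le D/2\}.\tag{A12}
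$$

*Smallness of the relative phase.* Put $\psi=\chi_1-\chi_2$, and $\sigma=\theta_1-\theta_2=\sigma_0+\psi$ for $r\ge l$. Fix $0<\kappa<1/2$.

On $r\ge\kappa D$, Eq. (9) and Morrey's inequality make $\sigma$ uniformly Hölder continuous in the variable $\boldsymbol r/D$. Equation (A6) says that $\sin(\sigma/2)\to0$ in $L^2$ in that variable. After a choice of the multiple of $2\pi$, it follows that $\sigma\to0$ uniformly there. So does $\psi$, since $l/D\to0$.

On $l\le r\le\kappa D$, Eqs. (A9) and (A12) bound the oscillation of $\psi$ by $C\kappa+o(1)$. As $\kappa$ is arbitrary,

$$
\sup_{r\ge l}|\psi|\to0 .\tag{A13}
$$

In particular, $|\sigma|\le1$ for $r\ge3l$.

*Proof of Eq. (11).* Let $F=\psi+(1-\zeta)\sigma_0$. By Eq. (7),

$$
\Delta F=2qS-\nabla\cdot\boldsymbol H,\qquad \boldsymbol H=\boldsymbol G_1-\boldsymbol G_2-\nabla[(1-\zeta)\sigma_0],
$$

and $\|\boldsymbol H\|_{L^2(r\ge2l)}\lesssim\epsilon$ by Eq. (A8).

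Define $f=F$ for $r\ge3l$. For $r\le2l$, let $f$ be the mean of $F$ over $2l<r<3l$, and interpolate with a cutoff across that annulus. By Eq. (A10) and Poincaré's inequality, both $\nabla f$ and $\nabla F$ have $L^2$ norm $O(\epsilon)$ on the annulus.

The function $f$ is bounded by Eq. (A13). It belongs to $H^1$, since $|f|=|\sigma|\lesssim|u_1-u_2|$ for $r\ge D$. Testing the equation for $F$ with $f$ gives

$$
\|\nabla f\|_2^2+2q\int Sf\le C\epsilon^2+C\epsilon\|\nabla f\|_2 .
$$

For $r\ge3l$ we have $S=\rho_1\rho_2\sin(\zeta\sigma_0+f)$, and the sine has slope at least $\cos1$ on $[-1,1]$. For $r<3l$, both $S$ and $f$ are bounded. In either region,

$$
Sf\ge cf^2-C\,\frac lr\,|f|\,\mathbf 1_{r<D}.
$$

The last inequality of Eq. (12), which holds for every $H^1$ function, now yields $\|f\|_*^2\lesssim\epsilon^2+\epsilon\|f\|_*$. This proves Eq. (11).

*Proof of Eq. (10).* Equations (11), (A10) and (A11) give $\|\nabla\chi_j\|_{L^2(d\ge l/8)}\lesssim\epsilon$. It remains to estimate $\chi_1$ near $\boldsymbol X_2$, and likewise $\chi_2$ near $\boldsymbol X_1$. In $r_2<l/4$ we have $\rho_1\ge c$ and

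$$
\nabla\cdot(\rho_1^2\nabla\chi_1)=qS-\nabla\cdot(w_1\nabla\varphi_1).
$$

Test this with $\vartheta^2(\chi_1-\bar\chi)$, where $\vartheta$ falls from $1$ to $0$ across $l/8<r_2<l/4$ and $\bar\chi$ is the mean of $\chi_1$ on that annulus. Poincaré's inequality gives

$$
\|\nabla\chi_1\|_{L^2(r_2<l/8)}\lesssim\|\nabla\chi_1\|_{L^2(l/8<r_2<l/4)}+\|w_1\|_2/l+ql^2\lesssim\epsilon .
$$

This completes the proof of Eq. (10).

### A4. Computation of the profile, population and energy

On the compact sets in (ii), Eqs. (A9) and (A12) show that each $\chi_j$ differs from a constant by $o(1)$. Equation (A13) makes the two constants asymptotically equal. This proves (ii).

For the population, use

$$
|u_1-u_2|^2=(\rho_1-\rho_2)^2+4\rho_1\rho_2\sin^2(\sigma/2).
$$

The first term integrates to $O(1)$, and the region $r<3l$ contributes $O(l^2)$. Elsewhere, the second term equals

$$
\zeta^2\sigma_0^2+O\left(\zeta|\sigma_0f|+f^2+\sigma_0^4+(|w_1|+|w_2|)\sigma_0^2\right).
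$$

Equation (3) gives $D=O(l^2)$ and $\epsilon=O(1/l)$. By Eqs. (11) and (12), all these errors integrate to $O(l^2)$. Therefore

$$
N_\perp=\frac\pi4\,l^2\ln\frac Dl+O(l^2).
$$

Substitution of Eq. (3) gives the first formula in Eq. (4).

The disk minimizers have $\int V\le2\pi$, and their limit has $\int V=2\pi$. Fatou's lemma, applied to each of the two nonnegative parts of $V$, shows that their populations converge to $N_\perp$. Using these minimizers as comparison states at another shift $q'$, we obtain

$$
E(q')\le E(q)+(q'-q)N_\perp(q).
$$

The function $E$ is concave and nondecreasing, being a limit of minima of nondecreasing affine functions of $q$. It is bounded by Eq. (A3). Hence $E(0^+)$ is finite and $E'=N_\perp$ almost everywhere. Integration from $0$ to $q$ gives the second formula in Eq. (4) and completes the proof of the Theorem. ∎
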